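\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\mathcal{H}^1}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Arg}{\operatorname{Arg}}

\title{Short Walls in Place of Cusps: Simple Proofs for a Model of Nematic-Isotropic Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Golovaty, Novack, Sternberg and Venkatraman studied the planar energies
\[
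\frac12\int_\Omega\Big(\frac1\e W(u)+\e|\nabla u|^2+L_\e(\dive u)^2\Big)\,dx,
\]
where $W$ vanishes on the unit circle and at the origin. They proved $\Gamma$-convergence to a multiple of the length of the phase boundary when $L_\e\to0$. We give a short proof in which the recovery sequence is a single explicit formula. The phase boundary stays smooth, and the topological obstruction is absorbed by finitely many walls whose length tends to zero. We also give a direct proof of their $L^2$ compactness theorem for $L_\e\equiv L>0$, under a weaker hypothesis on $W$.

\section{Introduction}

The aim of this article is to simplify the asymptotic analysis of a model for tactoids, the islands that appear when the nematic and isotropic phases of a liquid crystal coexist. The model was proposed by Golovaty, Novack, Sternberg and Venkatraman \cite{GNSV}, following \cite{GSV}. It describes the sample by a map $u:\Omega\to\R^2$, with $|u|=1$ in the nematic phase and $u=0$ in the isotropic phase, and it penalizes the divergence of $u$ more heavily than the other derivatives.

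The main result of \cite{GNSV} for a vanishing penalty $L_\e$ is Theorem 2.1 there: the energies have the same $\Gamma$-limit as in the scalar Modica--Mortola theory \cite{Modica,Sternberg}. The difficulty lies in the upper bound. When $L_\e\gg\e$, an efficient transition layer has to be nearly tangent to the phase boundary. The tangent field of a closed curve has nonzero degree, and compensating for this with point vortices can be too expensive if $L_\e$ tends to zero slowly.

The proof in \cite{GNSV}, the only one we are aware of, removes the degree by changing the geometry. The target is first modified to omit an arc of $\Sph$, and two cusps are attached to each component of the phase boundary. A tangent layer is then joined to the bulk through a second, homotopy layer, and a rectangle is patched in at every cusp. In the related work of Lin and Wang \cite{LW} on Ericksen's model in a bounded domain, the existence of a tangent director field is among the hypotheses.

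In Section \ref{weak} we keep the tangent layer of \cite{GNSV} but need no cusps, patches or degree theory. We multiply the principal argument of the tangent vector by a cutoff and use the result as a phase. This phase jumps across a few short vertical segments. Because the cosine is even, only the vertical component of the field jumps, and the divergence does not see such a jump. Walls with continuous normal component are familiar from \cite{JK}, and they take the place of vortices in \cite{ARS,GSV} and in the examples of \cite{GNSV}. What appears to be new is their use in this recovery sequence, where they come out of one formula.

In Section \ref{strong} we treat the other principal convergence result of \cite{GNSV}, the compactness theorem for a fixed penalty (Theorem 3.4 there). The original proof adapts \cite{DKMO} and uses an infinite family of entropies, Murat's lemma, the div-curl lemma and Young measures. The same scheme is followed for a related energy in \cite{BMMPS}. We use only the two entropies of Jin and Kohn \cite{JK}, as did Ambrosio, De Lellis and Mantegazza \cite{ADM} for the Aviles--Giga functional, and we show directly that a subsequence is Cauchy. The quartic inequality behind this, and the cubic complex form of the entropies, are due to Lorent and Peng \cite{LP}; see \cite{GL,LLP,TWW} for their use in regularity theory. Section \ref{weak} does not depend on Section \ref{strong}.

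\section{Weak elastic disparity: convergence to the perimeter}\label{weak}

Let $W(u)=V(|u|)$, where $V:[0,\infty)\to[0,\infty)$ is continuous and vanishes exactly at $0$ and $1$. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Some regularity of $\partial\Omega$ is implicit in \cite{GNSV} and cannot be dispensed with; see Remark \ref{boundary}. We identify $\R^2$ with $\C$ when convenient. Given any numbers $L_\e\geq0$ with $L_\e\to0$, set
\[
F_\e(u):=\frac12\int_\Omega\Big(\frac1\e W(u)+\e|\nabla u|^2+L_\e(\dive u)^2\Big)\,dx
\]
for $u\in H^1(\Omega;\R^2)$, and $F_\e(u):=+\infty$ otherwise. The limit is
\[
F_0(u):=c_0\,\per_\Omega(\{|u|=1\}),\qquad c_0:=\int_0^1\sqrt{V(s)}\,ds,
\]
for $|u|\in BV(\Omega;\{0,1\})$, and $F_0(u):=+\infty$ otherwise.

\begin{thm}[{\cite[Theorem 2.1]{GNSV}}]\label{main}
Let $u\in L^1(\Omega;\R^2)$.
\begin{enumerate}
\item[(i)] If $u_\e\in L^1(\Omega;\R^2)$ and $|u_\e|\to|u|$ in $L^1(\Omega)$, then $\liminf_{\e\to0}F_\e(u_\e)\geq F_0(u)$.
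\item[(ii)] There exist $w_\e\to u$ in $L^1(\Omega;\R^2)$ with $\limsup_{\e\to0}F_\e(w_\e)\leq F_0(u)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of the lower bound (i)]
This is the usual argument, as in \cite{Modica,GNSV}. We may pass to a subsequence along which the energies are bounded and tend to their lower limit, and $|u_\e|\to|u|$ a.e. Since $\int_\Omega V(|u_\e|)\,dx\leq C\e$, Fatou's lemma gives $|u|\in\{0,1\}$ a.e. The function $\Phi(t):=\int_0^{\min(t,1)}\sqrt{V(s)}\,ds$ is Lipschitz, so $\Phi(|u_\e|)\to\Phi(|u|)=c_0|u|$ in $L^1(\Omega)$. Moreover,
\[
F_\e(u_\e)\geq\int_\Omega\sqrt{V(|u_\e|)}\,\big|\nabla|u_\e|\big|\,dx\geq\int_\Omega|\nabla\Phi(|u_\e|)|\,dx .
\]
Lower semicontinuity of the total variation gives $|u|\in BV(\Omega)$ and the stated inequality.
\end{proof}

For the upper bound we use the standard smooth approximation of sets of finite perimeter; see \cite[Theorem 3.42 and Remark 3.43]{AFP} and \cite[Lemma 1]{Modica}. If $A\subset\Omega$ has finite perimeter in $\Omega$ and $\gamma>0$, there is a nonempty bounded open set $U\subset\R^2$ with $C^\infty$ boundary such that
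\begin{equation}\label{approx}
\|\one_U-\one_A\|_{L^1(\Omega)}<\gamma,\qquad \sh(\partial U\cap\overline\Omega)<\per_\Omega(A)+\gamma .
\end{equation}

\begin{proof}[Proof of the upper bound (ii)]
If $F_0(u)=\infty$, take $w_\e=u$. Otherwise $u=\one_Ae^{i\theta_*}$, where $A$ has finite perimeter in $\Omega$ and $\theta_*$ is bounded and measurable. By a diagonal argument, it suffices to find for each $\gamma>0$ a family $\{w_\e\}$ with
\begin{equation}\label{goal}
\limsup_{\e\to0}\|w_\e-u\|_{L^1(\Omega)}\leq2\gamma,\qquad
\limsup_{\e\to0}F_\e(w_\e)\leq(c_0+\gamma)\big(\per_\Omega(A)+\gamma\big).
\end{equation}
Constants $C$ below may depend on $\gamma$ but never on $\e$.

\medskip\noindent
\emph{1. Choices independent of $\e$.}
Take $U$ as in \eqref{approx}. Let $d$ be the signed distance to $\partial U$, positive in $U$, and let $\nu$ be the inner unit normal. On a fixed neighborhood of $\partial U$ we have smooth normal coordinates $x=p+t\nu(p)$, $p\in\partial U$, in which $d=t$, $\nabla d=\nu(p)$, and the Jacobian is $1+O(t)$. There the unit field $\tau:=\nabla^\perp d$ is smooth and constant along normals.

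By Sard's theorem, $\tau:\partial U\to\Sph$ has a regular value. The energy does not depend on the choice of Cartesian axes, so we may take this value to be $-e_1$. Then
\[
Z:=\{p\in\partial U:\tau(p)=-e_1\}
\]
is finite, and the normal at each point of $Z$ is vertical.

Choose $\theta_0\in C_c^\infty(\Omega\setminus\partial U)$ with $\|\theta_0-\theta_*\|_{L^1(\Omega)}<\gamma$, so that
\begin{equation}\label{bulk}
\|\one_Ue^{i\theta_0}-u\|_{L^1(\Omega)}<2\gamma .
\end{equation}
Finally, we use the customary regularized profile, cf.\ \cite{Modica,Baldo}. Let $q:[0,T]\to[0,1]$ be the inverse of $s\mapsto\int_0^s(V+\gamma^2)^{-1/2}$, extended by $0$ to the left and by $1$ to the right. It is Lipschitz, and $q'=\sqrt{V(q)+\gamma^2}$ on $(0,T)$. Hence
\begin{equation}\label{profile}
\frac12\int_0^T\big(V(q)+q'^2\big)\,dt\leq\int_0^Tq'^2\,dt=\int_0^1\sqrt{V+\gamma^2}\,ds\leq c_0+\gamma .
\end{equation}

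\medskip\noindent
\emph{2. The formula.}
Put $\delta:=\sqrt{\e+L_\e}$, so that $\delta\to0$ and $\e/\delta\to0$. Take $\e$ so small that $(T+1)\e<\delta$, and that on $\{|d|\leq4\delta\}$ the normal coordinates are valid and $\theta_0=0$. The walls will be the vertical segments
\[
\Sigma:=\{p+te_2:\ p\in Z,\ |t|\leq3\delta\}.
\]
Let $N$ be the $\e$-neighborhood of $\Sigma$. Let $\eta(t):=\min\{1,(2-t)_+\}$, and let $\Arg$ take values in $(-\pi,\pi]$. Define
\[
\rho:=q\Big(\frac d\e\Big),\qquad
\theta:=\theta_0+\eta\Big(\frac{|d|}\delta\Big)\Arg\tau,\qquad
\sigma:=\min\Big\{1,\frac{\dist(\cdot,\Sigma)}\e\Big\},
\]
where the second term of $\theta$ is zero for $|d|\geq2\delta$, and set
\begin{equation}\label{formula}
\boxed{\,w_\e:=\rho\,(\cos\theta,\ \sigma\sin\theta).\,}
\end{equation}

Every point with $|d|\leq2\delta$ and $\tau=-e_1$ lies on $\Sigma$. So $\theta$ is locally Lipschitz off $\Sigma$, with
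\begin{equation}\label{phase}
|\nabla\theta|\leq C+\frac C\delta\,\one_{\{|d|<2\delta\}},\qquad\text{and hence}\qquad
\int_{\Omega\setminus\Sigma}|\nabla\theta|^2\,dx\leq\frac C\delta .
\end{equation}
Both components of $w_\e$ are continuous at $\Sigma$. For the first, note that $\cos\theta=\cos\big(\eta(|d|/\delta)\,|\Arg\tau|\big)$ near $\Sigma$ and that $|\Arg|$ is continuous on $\Sph$. For the second, note that $\sigma$ vanishes on $\Sigma$. Thus $w_\e$ is Lipschitz, with $|w_\e|\leq1$ and $|\nabla w_\e|\leq C/\e$. It equals $\one_Ue^{i\theta_0}$ outside $\{|d|<4\delta\}$, so \eqref{bulk} gives the first half of \eqref{goal}.

\medskip\noindent
\emph{3. The divergence.}
Two terms drop out when we differentiate \eqref{formula}. First, $\nabla\rho$ vanishes a.e.\ outside the layer $\{0<d<T\e\}$, and in this layer $(\cos\theta,\sin\theta)=\tau\perp\nabla d$. Therefore
\[
\cos\theta\,\partial_1\rho+\sin\theta\,\partial_2\rho=0\quad\text{a.e.}
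\]
Second, since $\Sigma$ is vertical, $\partial_2\sigma=0$ a.e.\ outside the discs of radius $\e$ about the endpoints of its segments. In these discs $2\delta<|d|<4\delta$, so $\theta=0$ there. Therefore $\sin\theta\,\partial_2\sigma=0$ a.e. What remains is
\[
\dive w_\e=\rho\,(\sigma\cos\theta\,\partial_2\theta-\sin\theta\,\partial_1\theta)+(\sigma-1)\sin\theta\,\partial_2\rho .
\]
The first term is bounded by $|\nabla\theta|$. The second is bounded by $C/\e$ and vanishes a.e.\ outside $N\cap\{0<d<T\e\}$. This set lies in the discs of radius $(T+2)\e$ about the points of $Z$, so its area is at most $C\e^2$. By \eqref{phase},
\begin{equation}\label{div}
\int_\Omega(\dive w_\e)^2\,dx\leq\frac C\delta .
\end{equation}

\medskip\noindent
\emph{4. The energy.}
The set $N$ has area at most $C\delta\e$, and on it $\e^{-1}W(w_\e)+\e|\nabla w_\e|^2\leq C/\e$. Outside $N$ we have $w_\e=\rho e^{i\theta}$, so $W(w_\e)=V(\rho)$ and $|\nabla w_\e|^2\leq|\nabla\rho|^2+|\nabla\theta|^2$. Together with \eqref{phase} and \eqref{div}, this gives
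\[
F_\e(w_\e)\leq\frac12\int_\Omega\Big(\frac1\e V(\rho)+\e|\nabla\rho|^2\Big)\,dx+C\delta+C\,\frac{\e+L_\e}\delta .
\]
The last two terms are $O(\delta)$. By \eqref{profile}, integration in normal coordinates bounds the first term by
\[
(1+C\e)(c_0+\gamma)\,\sh\big(\{p\in\partial U:\dist(p,\Omega)<T\e\}\big),
\]
which tends to $(c_0+\gamma)\,\sh(\partial U\cap\overline\Omega)$. In view of \eqref{approx}, this proves \eqref{goal}.
\end{proof}

\begin{rmrk}\label{boundary}
The regularity of $\partial\Omega$ enters only through \eqref{approx}, which is also the starting point of the construction in \cite{GNSV}. For an arbitrary bounded domain, (ii) is false. Indeed, for each dyadic interval $I\subset[0,1]$, remove from $[0,1]$ the concentric open interval of length $|I|^2/4$. The remaining set $X$ has length at least $1/2$. Put $Q=(0,1)\times(-1,1)$ and $\Omega=Q\setminus(X\times\{0\})$. The jump $[w]$ of any $w\in H^1(\Omega)$ across the axis vanishes on the removed intervals. The Poincar\'e inequality and the trace embedding into $L^4$, rescaled, then give
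\[
\int_I|[w]|^2\,dx_1\leq C|I|^{1/2}\int_{I\times(-|I|,|I|)}|\nabla w|^2\,dx .
\]
Summing over the intervals of one generation and letting $|I|\to0$, we get $[w]=0$. So $H^1(\Omega)=H^1(Q)$. By (i) applied in $Q$, any family converging to $u=\one_{\{x_2>0\}}e_1$ has limiting energy at least $c_0$, whereas $F_0(u)\leq c_0/2$ in $\Omega$.
\end{rmrk}

\section{Strong elastic disparity: compactness}\label{strong}

Now let $\Omega\subset\R^2$ be any bounded open set, and let $E_\e$ denote the energy $F_\e$ with $L_\e$ replaced by a constant $L>0$. In addition to the earlier hypotheses on $V$, assume that for some $c>0$,
\begin{equation}\label{nondeg}
V(t)\geq c\,(1-t)^2\qquad\text{for }t\geq\tfrac12 .
\end{equation}
The hypothesis in \cite{GNSV} is $\min(t^2,|1-t^2|)\leq C\sqrt{V(t)}$ for all $t\geq0$. It implies \eqref{nondeg}, since the left side is at least $|1-t|/2$ for $t\geq1/2$. We need no rate at the origin.

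\begin{thm}[{cf.\ \cite[Theorem 3.4]{GNSV}}]\label{compact}
Suppose that $\e_j\to0$ and that $u_j\in H^1(\Omega;\R^2)$ satisfy $\sup_jE_{\e_j}(u_j)<\infty$. Then there is $u:\Omega\to\Sph\cup\{0\}$, with $\dive u\in L^2(\Omega)$ and $|u|\in BV(\Omega;\{0,1\})$, such that along a subsequence
\[
u_j\to u\ \text{ in }L^2(\Omega;\R^2),\qquad\dive u_j\rightharpoonup\dive u\ \text{ in }L^2(\Omega).
\]
\end{thm}

Write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, so that $\dive u=\partial u+\bar\partial\bar u$. Fix $\chi\in C_c^\infty(\{\frac12<|z|<2\})$ with $\chi=1$ for $\frac34\leq|z|\leq\frac32$, and define the smooth, compactly supported functions
\[
f(z):=\chi(z)\,z^3,\qquad g(z):=3\chi(z)/\bar z .
\]
On $\Sph\cup\{0\}$ they equal $z^3$ and $3z$. For $\Sph$-valued $u$, the real and imaginary parts of $\partial f(u)-\bar\partial g(u)$ are, up to constant factors, the two Jin--Kohn entropy productions.

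The proof compares two facts. The map $g$ separates points of the wells strictly more than $f$ does. On the other hand, an $L^1$ bound on $\partial f(u_j)-\bar\partial g(u_j)$ forces $f(u_j)$ and $g(u_j)$ to oscillate by the same amount in $L^2$.

\begin{lemma}[{cf.\ \cite{JK,LP}}]\label{entropy}
For $u\in H^1(\Omega;\C)$,
\begin{equation}\label{production}
\big|\partial[f(u)]-\bar\partial[g(u)]\big|\leq C\big(|\dive u|+\sqrt{W(u)}\,|\nabla u|\big)\quad\text{a.e.}
\end{equation}
For $a,b\in\Sph\cup\{0\}$,
\begin{equation}\label{quartic}
|g(a)-g(b)|^2-|f(a)-f(b)|^2\geq2|a-b|^4 .
\end{equation}
\end{lemma}

\begin{proof}
Where $\frac34<|u|<\frac32$, the chain rule gives
\[
\partial[f(u)]-\bar\partial[g(u)]=3u^2\partial u+3\bar u^{-2}\bar\partial\bar u
=3u^2\dive u+3u^2\big(|u|^{-4}-1\big)\bar\partial\bar u ,
\]
and \eqref{production} follows from \eqref{nondeg}. At the other points where $u\in\supp\chi$, we have $W(u)\geq c/16$, and the left side of \eqref{production} is at most $C|\nabla u|$. Where $u\notin\supp\chi$ it vanishes.

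If $|a|=|b|=1$ and $s:=|a-b|^2\leq4$, then $|a^2+ab+b^2|=|1+2\operatorname{Re}(a\bar b)|=|3-s|$. So the left side of \eqref{quartic} is $9s-s(3-s)^2=s^2(6-s)\geq2s^2$. If exactly one of $a,b$ is zero, \eqref{quartic} reads $8\geq2$. The case $a=b=0$ is trivial.
\end{proof}

The next identity is a form of the classical $L^2$ isometry of the Beurling transform. Let $\kappa(z):=1/(\pi z)$ be the Cauchy kernel, so that $\kappa*\bar\partial\varphi=\varphi=\bar\kappa*\partial\varphi$ for $\varphi\in C_c^\infty(\C)$.

\begin{lemma}\label{identity}
If $\varphi,\psi\in H^1(\C;\C)$ have compact support and $\mu:=\partial\varphi-\bar\partial\psi$, then
\[
\int\big(|\varphi|^2-|\psi|^2\big)\,dx=\operatorname{Re}\int\big((\bar\kappa*\mu)\,\bar\varphi+(\kappa*\mu)\,\bar\psi\big)\,dx .
\]
\end{lemma}

\begin{proof}
Since $\kappa\in L^1_{\rm loc}$, we may assume by density that $\varphi$ and $\psi$ are smooth. The integral on the right equals
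\[
\int\big(|\varphi|^2-|\psi|^2\big)\,dx+\int(\kappa*\partial\varphi)\,\bar\psi\,dx-\int(\bar\kappa*\bar\partial\psi)\,\bar\varphi\,dx .
\]
Integrating by parts and using that $\kappa$ is odd, we find
\[
\int(\kappa*\partial\varphi)\,\bar\psi\,dx=-\int(\kappa*\varphi)\,\partial\bar\psi\,dx=\int\varphi\,(\kappa*\partial\bar\psi)\,dx .
\]
So the last two of the three integrals are complex conjugates, and their difference has zero real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The energy bound shows that $\int_\Omega W(u_j)\,dx\to0$, that $\sqrt{W(u_j)}\,|\nabla u_j|$ is bounded in $L^1$, and that $\dive u_j$ is bounded in $L^2$. Let $v_j:=u_j/|u_j|$ where $|u_j|>\frac12$, and $v_j:=0$ elsewhere. By \eqref{nondeg} and the positivity of $V$ on $(0,\frac12]$, for every $\gamma>0$ we have $|u_j-v_j|^2\leq\gamma+C_\gamma W(u_j)$. Hence
\begin{equation}\label{close}
\|u_j-v_j\|_{L^2(\Omega)}\to0 .
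\end{equation}

Fix a real $\zeta\in C_c^\infty(\Omega)$ with support $S$, and set
\[
f_j:=\zeta f(u_j),\qquad g_j:=\zeta g(u_j),\qquad\mu_j:=\partial f_j-\bar\partial g_j .
\]
These functions are supported in $S$. The first two are uniformly bounded, and $\mu_j$ is bounded in $L^1$ by \eqref{production}. The sequences $\kappa*\mu_j$ and $\bar\kappa*\mu_j$ are then precompact in $L^1(S)$. To see this, replace $\kappa$ by its restriction to a ball containing $S-S$, which is integrable, and apply the Kolmogorov--Riesz criterion using continuity of translations in $L^1$.

Pass to a subsequence along which both converge in $L^1(S)$. Lemma \ref{identity}, with $\varphi=f_j-f_k$ and $\psi=g_j-g_k$, gives
\[
\int_\Omega\zeta^2\big(|g(u_j)-g(u_k)|^2-|f(u_j)-f(u_k)|^2\big)\,dx\to0\qquad\text{as }j,k\to\infty .
\]
Since $f$ and $g$ are bounded and Lipschitz, \eqref{close} lets us replace $u_j,u_k$ by $v_j,v_k$ here. Then \eqref{quartic} yields
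\[
\int_\Omega\zeta^2|v_j-v_k|^4\,dx\to0 .
\]
Exhausting $\Omega$ by such cutoffs and diagonalizing, we obtain a subsequence of $\{v_j\}$ that is Cauchy in $L^4_{\rm loc}(\Omega)$. As $|v_j|\leq1$, it converges in $L^2(\Omega)$ to some $u:\Omega\to\Sph\cup\{0\}$. By \eqref{close}, so does $u_j$.

The divergences are bounded in $L^2$ and converge to $\dive u$ as distributions, so they converge weakly in $L^2$. Finally, $|u|\in BV(\Omega;\{0,1\})$ by the proof of Theorem \ref{main}(i), which uses neither the divergence term nor the regularity of $\partial\Omega$.
\end{proof}

\end{document}
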